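\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bW}{\mathbf W}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\ }
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ord}{ord}
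\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Lang--Weil bounds for jet maps]{Lang--Weil bounds for jet maps over $\F_\ell$ and analytic properties of algebraic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Lang--Weil bound for the maps that an arbitrary morphism induces on jet schemes in positive characteristic. It estimates the number of $m$-jets with many preimages by the dimension of the locus of large fibers, up to a factor subexponential in $m$.

We use it to determine, up to the endpoint, the exponents $r$ for which a morphism of smooth varieties over $\F_\ell$ pushes the canonical measure on $\F_q[[t]]$-points to an $L^r$ density for every power $q$ of $\ell$. The answer depends only on the fiber dimensions of the jet maps. It covers inseparable morphisms too, and for these we prove a substitute for Sard's theorem.

The results hold in every characteristic and do not use resolution of singularities.
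\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Results on counting jets}
Let $\ell$ be a power of a prime $p$, and put $F=\F_\ell((t))$ and $O=\F_\ell[[t]]$. The letter $q$ denotes a power of $\ell$, and $F_q=\F_q((t))$, $O_q=\F_q[[t]]$. For an $O$-scheme $\bX$ of finite type, $\cJ_m(\bX)$ is the $\F_\ell$-scheme with $\cJ_m(\bX)(R)=\bX(R[t]/t^m)$. Schemes over $\F_\ell$ are viewed as $O$-schemes by base change.

\begin{notation}
Let $\phi:\bX\to\bY$ be a morphism of $O$-schemes of finite type. We write
\begin{itemize}
\item $\phi_m:\cJ_m(\bX)\to\cJ_m(\bY)$ for the induced map;
\item $N(y)$ for the number of $\F_q$-points of $\phi_m^{-1}(y)$, where $y\in\cJ_m(\bY)(\F_q)$;
\item $\bY_m(d)\subset\cJ_m(\bY)$ for the constructible set over which the fiber of $\phi_m$ is non-empty and has dimension at least $d$.
\end{itemize}
\end{notation}

\begin{introtheorem}[\S\ref{sec:AB}]\label{thm:A}
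For every $\eps>0$ there is a constant $C$ such that for all $q$, all $m\ge C$ and all $d\in\R$,
\[
\#\{y\in\cJ_m(\bY)(\F_q): N(y)\ge q^d\}\le q^{\dim\bY_m(d-\eps m)+\eps m}.
\]
\end{introtheorem}

Nothing is assumed about $\phi$ or about the singularities of $\bX$ and $\bY$. For $d=0$ the theorem bounds the size of the image. For $\bY=\operatorname{Spec}O$ it gives
\begin{equation}\label{eq:absolute}
\#\cJ_m(\bX)(\F_q)\le q^{\dim\cJ_m(\bX)+o(m)}.
\end{equation}

Over $\F_\ell$ we also get lower bounds. For real $r\ge0$ put
\[
s_q(m,r)=\log_q\sum_{y:\,N(y)>0}N(y)^r,\qquad
s(m,r)=\max_{d\in\mathbb Z_{\ge0}}\bigl(\dim\bY_m(d)+rd\bigr).
\]

\begin{introtheorem}[\S\ref{sec:AB}]\label{thm:B}
Suppose that $\phi$ is defined over $\F_\ell$, and let $r\ge0$. Then the following limits exist, and
\[
\sup_q\ \lim_{m\to\infty}\frac{s_q(m,r)}m=\lim_{m\to\infty}\frac{s(m,r)}m.
\]
\end{introtheorem}

\subsection{Results on pushforward of measures}\label{ssec:push}
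Now let $\phi:\bX\to\bY$ be a morphism of smooth, geometrically irreducible varieties over $\F_\ell$, of dimensions $n$ and $n'$. Let $\mu_\bX$ be the canonical measure on $\bX(O_q)$, which gives mass $q^{-mn}$ to each class modulo $t^m$. Densities on $\bY(O_q)$ are taken with respect to $\mu_\bY$.

Dominance of $\phi$ does not make $\phi_*\mu_\bX$ absolutely continuous, as $x\mapsto x^p$ shows. Generic smoothness does, but it is not necessary. The exact condition is the following.

\begin{introtheorem}[\S\ref{sec:C}]\label{thm:C}
$ $
\begin{enumerate}
\item If some $\phi_m$ is not dominant, then $\phi(\bX(O_q))$ has measure zero for all $q$.
\item If every $\phi_m$ is dominant, then there is $r>1$ such that $\phi_*\mu_\bX$ has a density in $L^r$ for all $q$.
\end{enumerate}
\end{introtheorem}

To describe the best $r$, consider the closed sets
\[
\bX_m^j=\{x\in\cJ_m(\bX):\dim_x\phi_m^{-1}(\phi_m(x))\ge m(n-n')+j\}
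\]
and put
\[
r(\phi)=1+\inf_{m,j\ge1}\frac{\codim\bX_m^j}{j}\in[1,\infty].
\]

\begin{introtheorem}[\S\ref{sec:D}]\label{thm:D}
$ $
\begin{enumerate}
\item If $1<r<r(\phi)$, then $\phi_*\mu_\bX$ has a density in $L^r$ for all $q$.
\item If $r(\phi)<r<\infty$, then for some $q$ it has no density in $L^r$.
\end{enumerate}
In particular, $\phi_*\mu_\bX$ has a density in $\bigcap_{r<\infty}L^r$ for all $q$ if and only if all the maps $\phi_m$ are flat.
\end{introtheorem}

Every smooth measure on $\bX(O_q)$ is bounded by a multiple of $\mu_\bX$, so part (1) applies to all of them.

\begin{example}
Let $p=2$ and $\phi(x,y,z)=(x^2+zy^2,z)$. The differential of $\phi$ is nowhere onto. Writing $z=z_0^2+tz_1^2$, we get $x^2+zy^2=(x+z_0y)^2+t(z_1y)^2$. So for fixed $z$ the first coordinate is uniformly distributed on a subgroup of index $|z_1|^{-1}$. The density therefore exists, and it lies in $L^r$ exactly when $r<2$. The value $r(\phi)=2$ is attained at $m=2$, $j=1$.
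\end{example}

\subsection{Background and motivation}
\subsubsection{The Chevalley map}
Aizenbud, Gourevitch, Kazhdan and Sayag \cite{AGKS} bounded the dimensions of the jet schemes of the fiber powers of the Chevalley map of $\mathfrak{gl}_n$. They deduced $L^r$ bounds for its pushforward measures, with a view to Harish-Chandra's integrability theorem. That deduction, \cite[Theorem D]{AGKS}, assumes resolution of singularities. In \cite[\S12]{AGKS} they isolate the missing step as a conjecture comparing point counts of jet schemes with their dimensions.

With Avni, they later proved the $L^r$ bounds for $\mathfrak{gl}_n$ unconditionally \cite{AAGKS1}, and treated unitary groups in odd characteristic \cite{AAGKS2}. Both arguments use the explicit form of the map. Theorem~\ref{thm:D} makes the passage from jets to measures unconditional for every morphism (see Remark~\ref{rem:powers}), and shows that nothing is lost in it except possibly the endpoint.

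\subsubsection{Characteristic zero}
Over $p$-adic fields, counting problems of this kind are governed by the rationality theorems of Igusa and Denef; see \cite{Den}. Aizenbud and Avni \cite{AA} related bounded densities to rational singularities. Cluckers, Glazer and Hendel \cite{CGH} proved relative point counts for special classes of flat morphisms in large residue characteristic; see also \cite{Ngu}. The integrability exponent of a pushforward was studied by Glazer, Hendel and Sodin \cite{GHS}. The definition of $r(\phi)$ is modelled on Musta\c t\u a's formula for the log canonical threshold \cite{Mus}, which Zhu \cite{Zhu} extended to positive characteristic.

\subsubsection{Resolution of singularities}
In characteristic $p$, resolution is known up to dimension three \cite{CP}. A proof for $p$ large compared with the dimension is sketched in \cite{JS}. For questions about a morphism one would also like to make the morphism monomial, and this is impossible in general, even locally \cite{Cut}. Without resolution, Glazer and Hendel \cite{GH} showed that small negative powers of analytic functions are integrable.

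\subsection{What is not proved}
The conjecture in \cite[\S12]{AGKS} asks for a loss polynomial in $m$. Our bound \eqref{eq:absolute} needs no hypothesis on the jets, but its loss is only subexponential. We prove neither that conjecture nor the rationality of Igusa's zeta function in characteristic $p$. Our constants are not effective, and we do not treat the exponent $r=r(\phi)$.

\subsection{Ideas of the proofs}
\subsubsection{Boxes}
We replace resolution by an approximate cell decomposition, Theorem~\ref{thm:box}. Through each point of a cell there passes a polynomial image of the unit polydisc, which we call a box. The given functions have constant size on the box, and its volume is almost as large as that of the cell. A box is given by a formula, so it keeps these properties over extension fields.

To find a box we choose functions $g_1,\dots,g_n$ for which $|d\log g_1\wedge\dots\wedge d\log g_n|$ is nearly maximal. This form bounds the volume of the cell from above. Near-maximality bounds all first derivatives in the coordinates $g$, and Frobenius turns this into a bound for the whole Taylor series. The box is a truncation of that series.

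Measuring a form against logarithmic forms is the idea of Temkin's K\"ahler seminorm \cite{Tem}. The use of Taylor truncation goes back to Yomdin \cite{Yom}.

\subsubsection{Frobenius components}
In a family with parameter $y$, first derivatives do not detect equations such as $x^p-y$. We therefore allow the cells to depend on the components $\eta_j$ in $y=\sum_j t^j\eta_j^Q$, where $Q$ is a power of $p$. These are the $\lambda$-functions of model theory \cite{Del}; Anscombe \cite{Ans} used them to study existentially definable sets. In the proof of Theorem~\ref{thm:C} they turn an inseparable map into a generically smooth one without changing the measure.

\subsubsection{Base change}
Boxes show that a map with many large fibers over one field has many large fibers over every tame extension (Theorem~\ref{thm:bc}). Unramified extensions then give Theorem~\ref{thm:A}, and ramified ones give Theorem~\ref{thm:B}. A related descent principle for $p$-adic integrals is due to Cluckers and Stout \cite{CS}.

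\subsection{Structure of the paper}
Notation and elementary estimates are in \S\ref{sec:prel}. Boxes are constructed in \S\ref{sec:box} and applied to base change in \S\ref{sec:bc}. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in \S\ref{sec:AB}, Theorem~\ref{thm:C} in \S\ref{sec:C}, and Theorem~\ref{thm:D} in \S\ref{sec:D}.

\section{Notations and preliminaries}\label{sec:prel}

\subsection{Conventions}
\begin{enumerate}
\item A \emph{tame field} is a field $E=\F_q((t^{1/e}))$ with $p\nmid e$. Its ring of integers is $O_E$, and its valuation is normalized by $v(t)=1$.
\item We put $q_E=\#(O_E/t)=q^e$ and $|a|=q_E^{-v(a)}$. Note that $q_E\ge\max(2,e)$.
\item The Haar measure $\mu$ on $E^n$ gives mass $1$ to $O_E^n$. For $S\subset E^n$ we put $\cd S=-\log_{q_E}\mu(S)$.
\item For a tuple $h=(h_i)$ of elements of $E$ we put $\ord_M h=(\min(v(h_i),M))_i$.
\item The empty set has dimension $-\infty$ and codimension $+\infty$, and $\log0=-\infty$.
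\end{enumerate}

\subsection{Frobenius components}
Let $Q$ be a power of $p$. Each $y\in E$ has a unique expansion
\[
y=\sum_{j=0}^{Q-1}t^j\lambda_{Q,j}(y)^Q.
\]
The map $\lambda_Q=(\lambda_{Q,j})_j:E\to E^{\oplus Q}$ is an isomorphism of topological groups, compatible with inclusions of tame fields. The non-zero terms of the expansion have distinct valuations. Hence
\begin{equation}\label{eq:lambda}
O_E^{\oplus Q}\subset\lambda_Q(O_E)\subset t^{-1}O_E^{\oplus Q}.
\end{equation}
For $E=F_q$ we have $\lambda_Q(t^{Qm}O_q)=t^mO_q^{\oplus Q}$, so $\lambda_Q$ preserves measure. We apply $\lambda_Q$ to tuples coordinatewise.

Let $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_{n'})$. A \emph{$\lambda$-polynomial} is a polynomial over $F$ in $x$ and $\lambda_Q(y)$, for some $Q$. These form a ring, because
\begin{equation}\label{eq:refine}
\lambda_{Q,j}(y)=\sum_{i=0}^{p-1}t^i\lambda_{pQ,\,j+Qi}(y)^p.
\end{equation}
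By \eqref{eq:lambda}, the valuation of a $\lambda$-polynomial on $O_E^{n+n'}$ has a lower bound independent of $E$.

\subsection{Volume estimates}
\begin{lemma}\label{lem:vol}
Let $n,D\ge1$ and let $E$ be tame.
\begin{enumerate}
\item If $g\in E[x]$ has degree at most $D$ and a coefficient of valuation at most $b$, then for $s>0$
\[
\mu\{x\in O_E^n:v(g(x))\ge b+s\}\le nD\,q_E^{-s/(nD)}.
\]
\item If $g:E^n\to E^n$ is a polynomial map of degree at most $D$ and $S$ is compact, then $\int_S|\det g'|\,d\mu\le D^n\mu(g(S))$.
\item For such a map, $\cd g(O_E^n)\le v(\det g'(0))+B$, where $B$ depends only on $n$ and $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $n=1$, factor $g$ over $\bar E$. Each $x$ in the set satisfies $v(x-\alpha)\ge s/D$ for some root $\alpha$, which gives the bound. In general, substitute the variables one at a time. Some substitution raises the least valuation of the coefficients by at least $s/n$. Apply the case $n=1$ at that step and use Fubini's theorem.

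(2) By B\'ezout's theorem, a fiber of $g$ has at most $D^n$ points at which $\det g'\ne0$. Now apply the change of variables formula.

(3) By (1) there is $s=s(n,D)$ such that $v(\det g')\le v(\det g'(0))+s$ on a subset of $O_E^n$ of measure at least $1/2$. Apply (2).
\end{proof}

\section{Boxes}\label{sec:box}

\subsection{Notions and statement}
\begin{definition}
Let $f=(f_j)$ be a tuple of polynomials over $O_E$ in $n\ge1$ variables, and let $x\in O_E^n$. An \emph{$(f,m)$-box at $x$} is a tuple $\psi\in O_E[u_1,\dots,u_n]^n$ with $\psi(0)=x$ such that, for each $j$, all coefficients of $f_j(\psi(u))-f_j(x)$ have valuation greater than $\min(v(f_j(x)),m)$. Its \emph{cost} is $v(\det\psi'(0))$.
\end{definition}

For such $\psi$, the function $\ord_m f$ is constant on $\psi(O_{E'}^n)$ for every tame $E'\supset E$. There is always the \emph{trivial box} $x+t^{m+1}u$, of cost $n(m+1)$.

\begin{definition}
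Let $h$ be a finite tuple of $\lambda$-polynomials. The \emph{$(h,M)$-cell} attached to a real vector $\gamma$ is the family of sets
\[
S_\gamma(E)=\{(x,y)\in O_E^{n+n'}:\ord_M h(x,y)=\gamma\},
\]
indexed by all tame fields $E$. We write $S_{\gamma,y}(E)\subset O_E^n$ for the fiber over $y$.
\end{definition}

\begin{theorem}\label{thm:box}
Let $f$ be a finite tuple in $O[x,y]$ and let $\eps>0$. There are a finite tuple $h$ of $\lambda$-polynomials and an integer $C\ge1$ with the following property. For every $m\ge C$ and every $(h,Cm)$-cell $S_\gamma$ there is $a\in\R$ such that, for all tame $E$ and all $y\in O_E^{n'}$:
\begin{enumerate}
\item $\cd S_{\gamma,y}(E)\ge a-\eps m$;
\item at each point of $S_{\gamma,y}(E)$ there is an $(f(\cdot,y),m)$-box of degree at most $C$ and cost at most $a$.
\end{enumerate}
\end{theorem}

\subsection{Nearly optimal coordinates}
Let $\Omega$ be a field of characteristic $p$ with a real valuation $w$. Let $\theta$ be a derivation of $\Omega$ such that $w(\theta b)\ge w(b)$ for all $b$, and let $t\in\Omega^\times$ satisfy $\theta t=t$. In particular $t$ is not a $p$-th power. Let
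\[
k\subset K=k(x_1,\dots,x_n)\subset\Omega
\]
be subfields such that $k=k^p(t)$ and the $x_i$ are algebraically independent over $k$. For a tuple $g=(g_1,\dots,g_n)$ in $K^\times$ put
\[
J(g)=\frac{\det(\partial g_i/\partial x_j)}{g_1\cdots g_n}.
\]
If $J(g)\ne0$, the formal inverse function theorem gives a unique homomorphism of $k$-algebras
\[
\tau:K\to K[[u_1,\dots,u_n]],\qquad\tau(b)=\sum_\beta\tau_\beta(b)u^\beta,
\]
with $\tau_0(b)=b$ and $\tau(g_i)=g_i(1+u_i)$.

\begin{lemma}\label{lem:taylor}
Let $\sigma>0$. Suppose that $J(g)\ne0$, and that $w(J(\tilde g))\ge w(J(g))-\sigma$ for all tuples $\tilde g$ of non-zero elements of $k[x]$. Then for all $b\in K$ and all $\beta$,
\[
w(\tau_\beta(b))\ge w(b)-(n+1)p\sigma|\beta|.
\]
\end{lemma}

\begin{proof}
Since $d\log$ is additive, the hypothesis holds for all tuples $\tilde g$ in $K^\times$. Put $g_0=t$. The extension $K/k(g_1,\dots,g_n)$ is finite and separable, so $g_0,\dots,g_n$ is a $p$-basis of $K$. Let $D_0,\dots,D_n$ be the derivations of $K$ with $D_ig_j=\delta_{ij}g_j$.

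\step{Step 1. $w(D_ib)\ge w(b)-\sigma$ for all $i$.}
For $i\ge1$ the derivation $D_i$ kills $k=k^p(t)$. By Cramer's rule,
\[
\frac{D_ib}{b}=\frac{J(g_1,\dots,g_{i-1},b,g_{i+1},\dots,g_n)}{J(g)},
\]
which gives the claim. For $i=0$ use the identity
\[
D_0=\theta-\sum_{i\ge1}\frac{\theta g_i}{g_i}D_i
\]
of derivations $K\to\Omega$. It holds because both sides agree on the $p$-basis.

\step{Step 2. Expansion in the $p$-basis.}
For a power $Q$ of $p$ write
\[
b=\sum_{\alpha\in\{0,\dots,Q-1\}^{n+1}}b_\alpha^Q\,g_0^{\alpha_0}\cdots g_n^{\alpha_n}.
\]
We claim that each term has valuation at least $w(b)-(n+1)(Q-1)\sigma$. For $Q=p$, the term with index $\alpha$ is the image of $b$ under
\[
\prod_{i=0}^n\bigl(1-(D_i-\alpha_i)^{p-1}\bigr).
\]
By Step 1, this operator lowers valuations by at most $c=(n+1)(p-1)\sigma$. To pass from $Q$ to $pQ$, expand each $b_\alpha$ in the same way. This loses a further $Qc$, and the claim follows by induction.

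\step{Step 3. Conclusion.}
For $\beta\ne0$ choose $Q$ with $|\beta|<Q\le p|\beta|$. We have $\tau(b_\alpha^Q)\equiv b_\alpha^Q$ modulo $(u_1^Q,\dots,u_n^Q)$. So $\tau_\beta(b)$ is the sum of the terms in Step 2, multiplied by the integers $\prod_{i\ge1}\binom{\alpha_i}{\beta_i}$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:box}}
For given $m$, call an $(h,Cm)$-cell \emph{good} if (1) and (2) hold for some $a$. Empty cells are good. Enlarging $h$ and $C$ refines the cells, and a cell contained in a good cell is good.

\step{Step 1. Passage to a limit.}
Choose a countable subfield $F_0\subset F$ that contains $t$ and the coefficients of $f$ and is closed under the $\lambda_{p,j}$. Enumerate the ring $\cP$ of $\lambda$-polynomials with coefficients in $F_0$, and let $h^{(i)}$ consist of its first $i$ elements.

Suppose that the theorem fails. Then for each $i$ there are $m_i\ge i$, a tame field $E_i$, and a point $P_i\in O_{E_i}^{n+n'}$ whose $(h^{(i)},im_i)$-cell is not good. Fix a non-principal ultrafilter on the indices. We will find a fixed tuple $h$ in $\cP$ and a fixed $C$ such that the $(h,Cm_i)$-cell of $P_i$ is good for almost all $i$. This is a contradiction.

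On the ring of sequences $b=(b_i)$, $b_i\in E_i$, with $v(b_i)/m_i$ bounded below, let $w(b)$ be the limit of $v(b_i)/m_i$ along the ultrafilter. The quotient by the ideal $\{w=\infty\}$ is a field $\Omega\supset F$ with real valuation $w$. The derivation $t\,d/dt$ does not lower valuations in any tame field, so it induces a derivation $\theta$ of $\Omega$ as above.

Evaluation at the points $P_i$ defines a homomorphism $\cP\to\Omega$. We keep the same names for the images. Let $k$ be generated over $F_0$ by all $\lambda_Q(y)$. By \eqref{eq:refine}, $k=k^p(t)$. From now on we drop the index $i$, and ``the cell'' means the $(h,Cm_i)$-cell of $P_i$, for almost all $i$.

\step{Step 2. The case where $x$ is algebraically dependent over $k$.}
There is $g=\sum_\alpha g_\alpha(y)x^\alpha\in\cP$ that vanishes in $\Omega$, while $w(g_\alpha)<B$ for some $\alpha$ and some $B<\infty$. Take $h=(g,g_\alpha)$ and $C>B$. On the cell, $v(g_\alpha)\le Bm$ and $v(g)\ge Cm$. If $C$ is large, Lemma~\ref{lem:vol}(1) shows that all fibers of the cell have $\cd\ge n(m+1)$. So the cell is good, with trivial boxes.

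\step{Step 3. A bound on the volume.}
Assume now that $x$ is algebraically independent over $k$. Multiplying the entries of $g$ by elements of $k^\times$ does not change $J(g)$. So we may represent any tuple of non-zero elements of $k[x]$ by a tuple $g$ in $\cP$.

Suppose that $\Delta=\det(\partial g_i/\partial x_j)$ is non-zero in $\Omega$. Include $\Delta$ and the entries of $g$ in $h$, and take $C$ larger than their valuations $w$. Their valuations $v$ are then constant on the cell, and so is $v(J(g))$. By Lemma~\ref{lem:vol}(2), each fiber of the cell satisfies
\begin{equation}\label{eq:upper}
\cd S_{\gamma,y}(E)\ge-v(J(g))-B_g,
\end{equation}
where $B_g$ depends only on $g$. If some $g$ has $w(J(g))<-n$, the cell is again good with trivial boxes.

\step{Step 4. Construction of the boxes.}
In the remaining case $w(J(g))$ is bounded below. Fix $0<\kappa<\min(1,\eps/(3n))$ and put $\sigma=\kappa/((n+1)p)$. Choose $g$ with $w(J(g))$ within $\sigma$ of the infimum. Fix an integer $D>1/\kappa$.

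Let $\xi(u)\in\cP[\Delta^{-1}][[u]]^n$ be the solution of
\[
\xi(0)=x,\qquad g_l(\xi(u),y)=g_l(x,y)(1+u_l)\quad(1\le l\le n).
\]
Let $b$ be one of the $x_l$ or one of the $f_j$, and write $b(\xi(u),y)=\sum_\beta T_\beta(b)u^\beta$. The image of $T_\beta(b)$ in $\Omega$ is $\tau_\beta(b)$. By Lemma~\ref{lem:taylor}, the inequalities
\begin{equation}\label{eq:coeff}
v(T_\beta(b))\ge\min(v(b),m)-2\kappa m|\beta|\qquad(1\le|\beta|<D)
\end{equation}
hold at $P_i$ for almost all $i$.

Choose $s$ such that these finitely many $\Delta^sT_\beta(b)$ lie in $\cP$. Add them and the functions $b$ to $h$, and increase $C$ so that $C>s\,w(\Delta)+1$. The validity of \eqref{eq:coeff} is then determined by $\ord_{Cm}h$, so \eqref{eq:coeff} holds on the whole cell. We may also assume $C\ge D$.

Put $\varpi=t^{\lceil3\kappa m\rceil}$. At a point $(x,y)$ of the cell, let $\psi(u)$ be the sum of the terms of degree less than $D$ in $\xi(\varpi u)$. By \eqref{eq:coeff}, its coefficients of degree $d$ have valuation at least $\kappa md$. The same is true for $f_j(\psi(u),y)$, since $f_j(\cdot,y)$ has integral coefficients. Thus the coefficients of $f_j(\psi(u),y)$ of degree $d\ge D$ have valuation greater than $m$. Those of degree $1\le d<D$ are the elements $\varpi^dT_\beta(f_j)$, and by \eqref{eq:coeff} their valuations exceed $\min(v(f_j(x,y)),m)$. So $\psi$ is an $(f(\cdot,y),m)$-box.

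Since $\det\xi'(0)=J(g)^{-1}$, the cost of $\psi$ is
\[
a=n\lceil3\kappa m\rceil-v(J(g)),
\]
which is constant on the cell. As $3n\kappa<\eps$, the bound \eqref{eq:upper} gives (1) for large $m$. So the cell is good. \qed

\section{Tame base change}\label{sec:bc}

We will use two consequences of the construction. Given $h$, $C$ and $\eps$, both hold for all large $m$, uniformly in the tame field $E$.
\begin{itemize}
\item[(a)] At most $q_E^{\eps m}$ of the $(h,Cm)$-cells have points over $E$.
\item[(b)] A box $\psi$ of degree at most $C$ and cost at most $a$ satisfies $\cd\psi(O_{E'}^n)\le a+\eps m$ for all tame $E'\supset E$.
\end{itemize}
For (a), note that each entry of $\gamma$ lies in $\frac1e\mathbb Z\cap[-B,Cm]$ for a fixed $B$, and that $e\le q_E$. Statement (b) follows from Lemma~\ref{lem:vol}(3).

\begin{lemma}\label{lem:abs}
Let $h$ be a finite tuple of $\lambda$-polynomials containing the coordinates $y_i$, and let $\eps>0$. If $M$ is large, then every $(h,M)$-cell $S$ and all tame fields $E\subset E'$ satisfy
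\[
\cd S(E')\le\cd S(E)+\eps M.
\]
\end{lemma}

\begin{proof}
We may assume $S(E)\ne\emptyset$, so that the conditions defining $S$ force $y$ to be integral. Use $\eta=t\lambda_Q(y)$ as variables in place of $y$, with $Q$ large enough for $h$. By \eqref{eq:lambda}, $\eta$ is integral, and $\cd$ changes by at most $n'Q$. Multiply $h$ by a fixed power of $t$, and shift $M$ and $\gamma$ accordingly. This reduces us to the case where $h$ consists of polynomials over $O$ and there are no parameters $y$.

Apply Theorem~\ref{thm:box} with $f=h$ and $m=M$. We may assume that the resulting cells refine the $(h,M)$-cells. By (a), one of those inside $S$ has $\cd\le\cd S(E)+\eps M$ over $E$. So some point of $S(E)$ has an $(h,M)$-box $\psi$ of bounded degree and cost at most $\cd S(E)+2\eps M$. The image of $\psi$ over $E'$ lies in $S(E')$. By (b), $\cd S(E')\le\cd S(E)+3\eps M$. Since $\eps$ is arbitrary, this suffices.
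\end{proof}

Let $\phi:\bX\to\bY$ be a morphism of $O$-schemes of finite type. For $y\in\bY(O_E/t^m)$, let $N_E(y)$ be the number of its preimages in $\bX(O_E/t^m)$. Put
\[
b_E(m,d)=\log_{q_E}\#\{y:N_E(y)\ge q_E^d\},\qquad
s_E(m,r)=\log_{q_E}\sum_{y:\,N_E(y)>0}N_E(y)^r.
\]

\begin{theorem}\label{thm:bc}
For every $\eps>0$ there is $m_0$ such that for all $m\ge m_0$, all $d\in\R$ and all tame fields $E\subset E'$,
\[
b_{E'}(m,d-\eps m)\ge b_E(m,d)-\eps m.
\]
\end{theorem}

\begin{proof}[Idea of the proof]
We choose one cell that accounts for many of the large fibers over $E$. By Lemma~\ref{lem:abs} it remains large over $E'$. Its fibers cannot grow, by Theorem~\ref{thm:box}(1), so its projection remains large. Over each point of the projection there is a large box.
\end{proof}

\begin{proof}
Cover $\bX$ by finitely many affine open sets, each mapping into an affine open subset of $\bY$. The ring $O_E/t^m$ is local. So by the pigeonhole principle, passing to one of these sets changes both counts by a bounded factor. We may thus assume that $\bX$ is closed in $\A^n$ and that $\bY=\A^{n'}$.

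Let $f$ consist of equations for $\bX$ and the coordinates of $\phi(x)-y$. Put
\[
V_y(E)=\{x\in O_E^n:f(x,y)\equiv0\bmod t^m\}.
\]
Then $\log_{q_E}N_E(y)=nm-\cd V_y(E)$. Take $h$ and $C$ from Theorem~\ref{thm:box}, with $f$ and $y$ included in $h$, and let $m$ be large. Each $V_y(E)$ is a union of fibers of cells.

\step{Step 1. Choice of a cell.}
Let $T=\{y\in O_E^{n'}:\cd V_y(E)\le nm-d\}$, so that $\cd T=n'm-b_E(m,d)$. We may assume $T\ne\emptyset$. By (a), for each $y\in T$ there is $\gamma$ with
\[
S_{\gamma,y}(E)\subset V_y(E),\qquad\cd S_{\gamma,y}(E)\le\cd V_y(E)+\eps m.
\]
By (a) again, a single $\gamma$ works on an open and closed set $T_\gamma\subset T$ with $\cd T_\gamma\le\cd T+\eps m$.

Let $a$ be the number attached to this cell, and let $y\in T_\gamma$. Theorem~\ref{thm:box}(1) gives
\begin{equation}\label{eq:a}
a\le nm-d+2\eps m.
\end{equation}
The set $V_y(E)$ contains the image of a box of cost at most $a$. By (b), $\cd V_y(E)\le a+\eps m$, and hence $\cd S_{\gamma,y}(E)\le a+2\eps m$. Integrating over $T_\gamma$, we get $\cd S_\gamma(E)\le\cd T+a+3\eps m$.

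\step{Step 2. Passage to $E'$.}
Lemma~\ref{lem:abs}, with $M=Cm$ and with $\eps/C$ in place of $\eps$, gives
\[
\cd S_\gamma(E')\le\cd T+a+4\eps m.
\]
Let $T'$ be the projection of $S_\gamma(E')$ to $O_{E'}^{n'}$. All fibers have $\cd\ge a-\eps m$, so $\cd T'\le\cd T+5\eps m$.

For $y\in T'$, the set $V_y(E')$ contains the image of a box of cost at most $a$. By (b) and \eqref{eq:a}, $\cd V_y(E')\le nm-d+3\eps m$. Therefore
\[
b_{E'}(m,d-3\eps m)\ge n'm-\cd T'\ge b_E(m,d)-5\eps m.
\]
Replacing $\eps$ by $\eps/5$ finishes the proof.
\end{proof}

\begin{corollary}\label{cor:mom}
For $r\ge0$ and $\eps>0$ there is $m_0$ such that $s_{E'}(m,r)\ge s_E(m,r)-\eps m$ for all $m\ge m_0$ and all tame fields $E\subset E'$.
\end{corollary}

\begin{proof}
We have $N_E(y)\le q_E^{Bm}$ for a constant $B$. Sort the points $y$ by the integer part of $\log_{q_E}N_E(y)$. For some $d\ge0$ we get
\[
s_E(m,r)\le b_E(m,d)+r(d+1)+\log_2(Bm+1).
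\]
On the other hand, $s_{E'}(m,r)\ge b_{E'}(m,d')+rd'$ for every $d'$. Now apply Theorem~\ref{thm:bc} with $\eps/(r+2)$.
\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:AB}

We use the estimates of Lang and Weil \cite{LW} in the following form. In a fixed family of finite type, a member of dimension $d$ has $O(q^d)$ points over $\F_q$. A fixed geometrically irreducible variety of dimension $d$ has $(1+o(1))q^d$ points, as $\F_q$ runs over its fields of definition.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Fix $q$, $d$ and $m\ge m_0$. Apply Theorem~\ref{thm:bc} to $E=F_q$ and $E'=F_{q^i}$. For large $i$, a fiber of $\phi_m$ with at least $q^{i(d-\eps m)}$ points over $\F_{q^i}$ has dimension at least $d-\eps m$. Hence
\[
b_E(m,d)-\eps m\le\limsup_{i\to\infty}b_{F_{q^i}}(m,d-\eps m)\le\dim\bY_m(d-\eps m).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:LW}
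For fixed $m$ and $r\ge0$ we have $\limsup_{q\to\infty}s_q(m,r)=s(m,r)$.
\end{lemma}

\begin{proof}
Stratifying by fiber dimension gives ``$\le$''. For the converse, let $d$ attain the maximum in $s(m,r)$, and put $\delta=\dim\bY_m(d)$. Over $\bar\F_\ell$ there is an irreducible locally closed $\bW\subset\cJ_m(\bX)$ whose image has dimension $\delta$ and whose non-empty fibers all have the same dimension $d'\ge d$.

Over a large field of definition $\F_q$, the variety $\bW$ has at least $q^{\delta+d'}/2$ points. They lie in $O(q^\delta)$ fibers, each with $O(q^{d'})$ points. So for some $c>0$ independent of $q$, at least $cq^\delta$ fibers have at least $cq^{d'}$ points. This gives ``$\ge$''.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Fix $\eps>0$ and let $m\ge m_0$, with $m_0$ as in Corollary~\ref{cor:mom}. Take $E=F_q$ and $E'=\F_q((t^{1/e}))$ with $p\nmid e$. The $\F_q$-algebras $O_{E'}/t^m$ and $O_q/t^{em}$ are isomorphic, and $q_{E'}=q^e$. As $\phi$ is defined over $\F_\ell$, the corollary gives
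\[
\frac{s_q(em,r)}{em}\ge\frac{s_q(m,r)}m-\eps.
\]

A point of $\bX$ or $\bY$ modulo $t^M$ has at most $q^B$ lifts modulo $t^{M+1}$, for a constant $B$. So $s_q(M+1,r)\le s_q(M,r)+(1+r)B$. Every interval $[M,M+2m]$ contains some $em$ with $p\nmid e$. It follows that
\begin{equation}\label{eq:liminf}
\liminf_{M\to\infty}\frac{s_q(M,r)}M\ge\frac{s_q(m,r)}m-\eps\qquad(m\ge m_0).
\end{equation}
Thus $L_q=\lim_M s_q(M,r)/M$ exists.

The number $m_0$ does not depend on $q$. So \eqref{eq:liminf} and Lemma~\ref{lem:LW} give $\sup_qL_q\ge\limsup_m s(m,r)/m$. On the other hand, Corollary~\ref{cor:mom} for unramified extensions and Lemma~\ref{lem:LW} give $s_q(m,r)\le s(m,r)+\eps m$. Hence $L_q\le\liminf_m s(m,r)/m$ for every $q$.
\end{proof}

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

We return to the setting of \S\ref{ssec:push}. Averaging $\phi_*\mu_\bX$ over the classes modulo $t^m$ gives the density
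\[
\nu_m(y)=q^{-m(n-n')}N(y\bmod t^m).
\]

\begin{proposition}\label{prop:rate}
Suppose that every $\phi_m$ is dominant. There are $c>0$, independent of $q$, and constants $C_q$ such that $\|\nu_{m+1}-\nu_m\|_1\le C_q\,q^{-cm}$ for all $m$.
\end{proposition}

An \'etale map identifies residue classes together with their measures, and it induces \'etale maps of jet schemes. So in proving the proposition and Theorem~\ref{thm:C}(1) we may assume the following: $\bX$ is affine, there is an \'etale map $x:\bX\to\A^n$, and $\phi=y:\bX\to\A^{n'}$. We must then treat each residue class of $\bX(O_q)$ separately.

\subsection{Charts}
\begin{definition}
A \emph{chart} is a smooth, geometrically irreducible affine $F$-variety $\bZ$, with a non-zero top form $\omega$ and a morphism $\pi:\bZ\to\bX_F$, such that for all $q$ the map $\pi$ is injective on $\bZ(F_q)$ and $\pi_*|\omega|=|dx|$.
\end{definition}

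A dense affine open subset of a chart is a chart. We view rational functions on a chart as functions defined almost everywhere on $\bigsqcup_q\bX(F_q)$. This identification is injective, since a non-zero function vanishes only on a null set. The dimension of a chart may exceed $n$.

\begin{lemma}\label{lem:chart}
Let $K$ be the function field of a chart and let $a\in K$. Then $K(\lambda_p(a))$ is the function field of a chart.
\end{lemma}

\begin{proof}
If $da=0$ in $\Omega_{K/F}$, then $a\in FK^p=K^p(t)$, so the components of $a$ lie in $K$.

Otherwise, shrink the chart $\bZ$ so that $a$ is part of a system $(a,z_2,\dots,z_d)$ of \'etale coordinates, and write $\omega=G\,da\wedge dz$. Put $\bZ'=\bZ\times_{\A^1}\A^p$, where $\A^p\to\A^1$ is the map $(a_j)\mapsto\sum_j t^ja_j^p$.

The variety $\bZ'$ is \'etale over $\A^{p+d-1}$. Over $\bar F$, the map $\A^p\to\A^1$ is a linear projection followed by Frobenius, so $\bZ'$ is geometrically irreducible. On $F_q$-points this map is the measure-preserving bijection $\lambda_p^{-1}$. Hence $\bZ'$ is a chart, with the form $G\,da_0\wedge\dots\wedge da_{p-1}\wedge dz$.
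\end{proof}

\subsection{Proof of Proposition \ref{prop:rate}}
Put $K_0=F(\bX)$ and $L=\bigcup_QK_0(\lambda_Q(x))$. By Lemma~\ref{lem:chart}, $L$ is a field. Each $K_0(\lambda_Q(x))$ is separable algebraic over $F(\lambda_Q(x))$, so \eqref{eq:refine} gives $L=L^p(t)$. Hence $L$ is closed under taking Frobenius components. Also $t\notin L^p$, because $t$ is not a $p$-th power in any $F_q$.

\step{Step 1. For each $Q$, the tuple $\lambda_Q(y)$ is algebraically independent over $F$.}
Suppose that $P(\lambda_Q(y))=0$ for a non-zero polynomial $P$ over $O$. By continuity this holds at every point of $\bX(O_q)$. Every jet of $\bX$ lifts to such a point. So the image of $\phi_{Qm}$ on $\F_q$-points lies in the set where $v(P(\lambda_Q(y)))\ge m$.

Fix a large $m$. By Lemma~\ref{lem:vol}(1), the image has $O(q^{n'Qm-1})$ points as $q\to\infty$. By Lemma~\ref{lem:LW} with $r=0$, the map $\phi_{Qm}$ is not dominant. This contradicts the hypothesis.

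\step{Step 2. A chart on which the map is smooth.}
Let $k=\bigcup_QF(\lambda_Q(y))\subset L$. Then $k^{1/p}=k(t^{1/p})$, and this field is linearly disjoint from $L$ over $k$. By MacLane's criterion, $kK_0/k$ is separable. Choose a separating transcendence basis $\zeta$ for it among finitely many generators of $K_0$.

These generators satisfy separable equations over $k(\zeta)$. For large $Q$ the coefficients lie in $F(\eta,\zeta)$, where $\eta=\lambda_Q(y)$. By Step 1, $(\eta,\zeta)$ is then a separating transcendence basis of $K_0(\eta)/F$. By Lemma~\ref{lem:chart}, $K_0(\eta)$ is the function field of a chart $(\bZ,\omega)$. After shrinking $\bZ$, the map $(\eta,\zeta):\bZ\to\A^d$ is \'etale, and $\omega=G\,d\eta\wedge d\zeta$ with $G$ invertible.

Choose generators $z_1,\dots,z_l$ of $F[\bZ]$ that include $G$, $G^{-1}$ and generators of $\F_\ell[\bX]$. Put $H=\max(0,-v(z_1),\dots,-v(z_l))$.

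\step{Step 3. The set where $H$ is large.}
Each $z_i$ lies in $L$. So it satisfies an equation $\sum_{j=0}^sc_jz_i^j=0$ with $c_j\in O[\lambda_{Q'}(x)]$ and $c_s\ne0$, for some $Q'$. On $\bX(O_q)$ the $c_j$ are integral, so $v(z_i)<-b\le0$ implies $v(c_s)>b$. By Lemma~\ref{lem:vol}(1),
\begin{equation}\label{eq:tail}
\mu_\bX\{H>b\}\le C_q'\,q^{-c'b},
\end{equation}
with $c'>0$ independent of $q$.

\step{Step 4. The set where $H$ is small.}
Present the \'etale $F[\eta,\zeta]$-algebra $F[\bZ]$ by as many equations as unknowns, with invertible Jacobian. Let $b\ge1$ be an integer and consider a point with $H\le b$. The Taylor coefficients of the equations and of the $z_i$ at this point have valuation at least $-O(b)$. So do the entries of the inverse Jacobian.

By Hensel's lemma there is an integer $B\ge1$, independent of $q$ and $b$, with the following property. Through each point with $H\le b$ there is a power series section of $(\eta,\zeta)$, defined on a coset of $t^{Bb}O_q^d$, along which all $z_i$ are constant modulo $tO_q$. Along this section $H$, $|G|$ and the residue class in $\bX(O_q)$ are constant. Two sections over the same coset are equal or disjoint.

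Restrict $\mu_\bX$ to the part of a residue class where $H\le b$. By the above, its pushforward under $\eta$ is invariant under translation by $t^{Bb}O_q^{n'Q}$. So its pushforward under $y$ is invariant under translation by $t^{QBb}O_q^{n'}$. For $b=\lfloor m/(QB)\rfloor$ this part contributes nothing to $\nu_{m+1}-\nu_m$. The rest contributes at most twice its mass, which is bounded by \eqref{eq:tail}. \qed

\subsection{End of the proof of Theorem \ref{thm:C}}
(1) Let $P$ be a non-zero polynomial on $\cJ_m(\A^{n'})$ that vanishes on the image of $\phi_m$. Since $\bX$ is defined over $\F_\ell$, substituting $t+u$ for $t$ turns a point of $\bX(O_q)$ into a point of $\bX(F_q[u]/u^m)$. So if $y\in\phi(\bX(O_q))$, then $P$ vanishes on the first $m$ Taylor coefficients of $y(t+u)$.

Take $Q\ge m$. Then
\[
y(t+u)\equiv\sum_{j<Q}(t+u)^j\lambda_{Q,j}(y)^Q\pmod{u^Q}.
\]
Thus the first $Q$ Taylor coefficients are obtained from the $\lambda_{Q,j}(y)^Q$ by an invertible linear substitution. We get a non-zero polynomial that vanishes on $\lambda_Q(\phi(\bX(O_q)))$. Its zero set is null, and $\lambda_Q$ preserves measure.

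(2) For fixed $q$ we have $\|\nu_m\|_\infty=O(q^{n'm})$. By Proposition~\ref{prop:rate},
\[
\|\nu_{m+1}-\nu_m\|_r^r=O\bigl(q^{((r-1)n'-c)m}\bigr).
\]
If $(r-1)n'<c$, then $\nu_m$ converges in $L^r$, and its limit is the density of $\phi_*\mu_\bX$. \qed

\section{Proof of Theorem \ref{thm:D}}\label{sec:D}

We first show that an excess of fiber dimension at one level recurs at arbitrarily high levels. The proof lets several jets collide, as in the factorization structure on jet schemes of Beilinson and Drinfeld \cite{BD}.

\begin{lemma}\label{lem:collide}
For all $m,j,e\ge1$ we have $\codim\bX_{em}^{ej}\le e\codim\bX_m^j$.
\end{lemma}

\begin{proof}
Work over $\bar\F_\ell$, and let $\bW$ be an irreducible component of $\bX_m^j$. It is closed and stable under the rescalings $t\mapsto ct$. So it contains a constant jet $x_0$. Replace $\bX$ and $\bY$ by affine neighborhoods of $x_0$ and $\phi(x_0)$.

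Let $\mathcal X\to\A^e$ be the Weil restriction whose fiber over $(c_1,\dots,c_e)$ parametrizes the points of $\bX$ modulo $\prod_i(t-c_i)^m$. Define $\mathcal Y$ in the same way. Over $0$, the map $\mathcal X\to\mathcal Y$ is $\phi_{em}$. Over the open set $U$ where the $c_i$ are distinct, it is $\mathrm{id}_U\times\phi_m\times\dots\times\phi_m$.

Let $\mathcal W$ be the closure of $U\times\bW^e$ in $\mathcal X$. It contains the constant section $x_0$. So its fiber over $0$ is non-empty, and therefore has dimension at least $e\dim\bW$. By upper semicontinuity, the local fiber dimension of $\mathcal X\to\mathcal Y$ is at least $e(m(n-n')+j)$ everywhere on $\mathcal W$. Hence the fiber of $\mathcal W$ over $0$ lies in $\bX_{em}^{ej}$.
\end{proof}

Put $A(r)=n'+r(n-n')$.

\begin{lemma}\label{lem:formula}
For $r\ge1$ we have
\[
s(m,r)-mA(r)=\max_{j\ge0}\bigl((r-1)j-\codim\bX_m^j\bigr).
\]
\end{lemma}

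\begin{proof}
Let $\bW_d\subset\cJ_m(\bX)$ be the locus where the local fiber dimension is at least $d$. Then $\dim\bW_d\ge\dim\bY_m(d)+d$. Conversely, let $d'\ge d$ be the generic local fiber dimension along a largest component of $\bW_d$. Then $\dim\bY_m(d')\ge\dim\bW_d-d'$. Together these give
\[
s(m,r)=\max_d\bigl(\dim\bW_d+(r-1)d\bigr).
\]
The schemes $\cJ_m(\bX)$ and $\cJ_m(\bY)$ are smooth of dimensions $mn$ and $mn'$. So all local fiber dimensions are at least $m(n-n')$, and we may substitute $d=m(n-n')+j$ with $j\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By the definitions,
\begin{equation}\label{eq:norm}
\|\nu_m\|_r^r=q^{s_q(m,r)-mA(r)}.
\end{equation}

(1) Choose $r'$ with $r<r'<r(\phi)$. By Lemma~\ref{lem:formula}, $s(m,r')=mA(r')$ for all $m$. Theorem~\ref{thm:B} and \eqref{eq:norm} give $\|\nu_m\|_{r'}\le q^{o(m)}$.

Since $r(\phi)>1$, each $\bX_m^1$ is a proper subset of $\cJ_m(\bX)$, so each $\phi_m$ is dominant. Write $1/r=\vartheta+(1-\vartheta)/r'$ with $0<\vartheta<1$. H\"older's inequality and Proposition~\ref{prop:rate} give
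\[
\|\nu_{m+1}-\nu_m\|_r\le\|\nu_{m+1}-\nu_m\|_1^{\vartheta}\,\|\nu_{m+1}-\nu_m\|_{r'}^{1-\vartheta}\le q^{-c\vartheta m+o(m)}.
\]
So $\nu_m$ converges in $L^r$ to the density of $\phi_*\mu_\bX$.

(2) There are $m,j\ge1$ with $\delta=(r-1)j-\codim\bX_m^j>0$. By Lemmas~\ref{lem:collide} and~\ref{lem:formula}, $s(em,r)\ge emA(r)+e\delta$ for all $e$. By Theorem~\ref{thm:B}, some $q$ satisfies $\lim_M s_q(M,r)/M>A(r)$. For this $q$, \eqref{eq:norm} shows that $\|\nu_M\|_r$ is unbounded. Averaging does not increase the $L^r$ norm, so there is no density in $L^r$.

Finally, $r(\phi)=\infty$ means that all non-empty fibers of each $\phi_m$ have dimension $m(n-n')$. For maps between smooth varieties this is equivalent to flatness.
\end{proof}

\begin{remark}\label{rem:powers}
Let $\bX^{(i)}$ be the $i$-fold fiber power of $\bX$ over $\bY$. Then $\dim\cJ_m(\bX^{(i)})=s(m,i)$. By Lemmas~\ref{lem:collide} and~\ref{lem:formula}, a bound
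\[
\dim\cJ_m(\bX^{(i)})\le mA(i)+o(m)
\]
is equivalent to $r(\phi)\ge i$. So it implies that the density lies in $L^r$ for all $1<r<i$. This is the implication used in \cite[Theorem D]{AGKS}, now for an arbitrary morphism and with no assumption on resolution. For the Chevalley map, homotheties reduce all compactly supported smooth measures to measures on integral points.
\end{remark}

\end{document}
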